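# Finite-Size Bounds for Two-Dimensional Melting on the Surface of a Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds, valid at every positive temperature and density, for $N$ classical particles on a sphere with a repulsive $r^{-n}$ potential, $n>4$. The free energy per particle differs from its planar limit by $O(N^{-2/5})$. The pressure–density isotherm converges uniformly to the planar one, and any van der Waals loop in it has height $O(N^{-1/4})$. At fixed area, the free energy exceeds its Maxwell construction by $O(N^{1/2})$, and the chemical potential can fall by only $O(N^{-1/3})$ across a macroscopic density interval. These last two orders are those of droplet theory. Thus loops fade on the sphere whatever the order of the transition, while a first order transition on the plane must also occur on the sphere.

---

In the theory of Kosterlitz, Thouless, Halperin, Nelson and Young (KTHNY) [1–3], a two dimensional crystal melts in two continuous steps, with a hexatic phase between solid and liquid. A first order transition may pre-empt either step. Simulations usually try to tell these cases apart by looking for a van der Waals loop in the isotherm. Mayer and Wood [4] traced such loops to the interface between coexisting phases. Its free energy is of order $N^{1/2}$, and droplet theory predicts that the chemical potential overshoots its coexistence value by an amount of order $N^{-1/3}$ [5,6]. On a sphere the interface is a circle, as gas–liquid simulations confirm [7].

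Pérez-Garrido and Moore [8] simulated 72, 122 and 272 particles with an $r^{-12}$ potential on a sphere, along one isotherm. They found no loop, and a correlation length compatible with KTHNY theory. They concluded that the sphere gives easier access to the thermodynamic limit, and that the first order transition seen with periodic boundary conditions is spurious. Later planar simulations of up to $10^6$ particles point the other way. They find a first order liquid–hexatic transition for hard disks [9] and for $n\gtrsim6$, with coexistence at $0.998\lesssim\rho\lesssim1.005$ when $n=12$ [10].

To compare these findings one must know how much curvature can change the equation of state. The difficulty lies in the ordered phases. There the sphere forces disclinations and grain boundary scars into the system [11], and the methods developed for fluids in curved space [12] do not apply.

The closest rigorous results concern flat space. Fisher and Lebowitz [13] showed that periodic and wall boundary conditions have the same limit and, under regularity conditions, differ by at most a surface term. Hardin, Leblé, Saff and Serfaty [14] obtained the free energy of the $r^{-n}$ gas in flat domains with an error $o(N)$. We know of no rate of convergence on the sphere, and no bound on its loops, that holds through the melting region. Our purpose is to prove both, with no assumption about which phases occur.

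Let $M$ be a sphere or a square flat torus, with area $V$ and Gaussian curvature $K=4\pi/V$ or $K=0$. With $d$ the geodesic distance, a configuration $X$ has energy

$$H(X)=\sum_{i<j}v\big(d(x_i,x_j)\big),\qquad v(r)=r^{-n},\quad n>4. \tag{1}$$

We set $k_{\rm B}T=1$. This loses nothing, since rescaling lengths takes the state $(\rho,T)$ to $(\rho T^{-2/n},1)$. The cutoff used in Ref. [8] is treated at the end. Define

$$Z(N)=\frac1{N!}\int_{M^N}e^{-H},\qquad F(N)=-\ln Z(N),\qquad \mu_N=F(N+1)-F(N). \tag{2}$$

We extend $F$ to real $N\ge0$ by linear interpolation, and put $f_M(\rho)=F(\rho V)/V$. Throughout, $V$ is large and densities lie in an arbitrary fixed compact subinterval of $(0,\infty)$. The positive constants $C$ and $c$ depend only on $n$ and that interval, and may change from line to line. The proofs sometimes apply an earlier estimate on a larger interval.

Our first result concerns loops on a fixed surface. Let $\hat F$ be the convex envelope of $F$, that is, its Maxwell construction. Suppose that $N=(1-\lambda)N_1+\lambda N_2$ lies on a straight segment of $\hat F$ which touches $F$ at the integers $N_1$ and $N_2$. Then

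$$0\le F(N)-\hat F(N)\le C\Big[\sqrt{V\lambda(1-\lambda)}+\ln V\Big]. \tag{3}$$

The square root is, up to a constant, the perimeter of a cap covering a fraction $\lambda$ of the sphere. Moreover, for any $N_1<N_2$,

$$\mu_{N_1}-\mu_{N_2}\le C\min\big\{(N_2-N_1)^{-1/3},\,V^{-1/4}\big\}. \tag{4}$$

Our second result bounds the effect of curvature. For any two surfaces $M$ and $M'$, each a sphere or a torus,

$$|f_M(\rho)-f_{M'}(\rho)|\le C\Big[\min(V,V')^{-1/2}+|K-K'|^{2/5}\Big]. \tag{5}$$

Hence spheres and tori share one limit $f$, and on the sphere $|f_M-f|\le CV^{-2/5}$.

Our third result concerns the isotherm plotted in Ref. [8], on which $N$ is fixed and the radius varies. Let $P_N(\rho)=-\partial F/\partial V=\rho\,(1+n\langle H\rangle/2N)$ be the pressure, and let $P(\rho)$ be the pressure of the infinite planar system. Then

$$P_N(\rho_1)-P_N(\rho_2)\le CN^{-1/4}\qquad\text{whenever }\rho_1<\rho_2, \tag{6}$$

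$$|P_N(\rho)-P(\rho)|\le CN^{-1/5}. \tag{7}$$

We derive these results in the order stated.

We begin with some insertion estimates of a standard kind [15,16]. On both surfaces a circle of radius $r$ has length at most $2\pi r$, so $\int_{d(x,y)>s}v\,dy\le Cs^{2-n}$. For a configuration $X$ of $N$ points put $W(y)=\sum_jv(d(y,x_j))$ and $J=\int_Me^{-W}$. Let $\bar\rho$ be an upper bound for $N/V$, and choose $r_0$ with $\pi r_0^2\bar\rho=1/2$. The points farther than $r_0$ from all particles fill an area at least $V/2$, and the integral of $W$ over them is at most $CV$. Jensen's inequality on this set gives $cV\le J\le V$. Since $b_N=(N+1)Z(N+1)/Z(N)$ is the canonical mean of $J$,

$$\ln\frac{N+1}{V}\le\mu_N\le\ln\frac{N+1}{V}+C. \tag{8}$$

The lower bound holds for all $N\geq0$, and the upper bound for $0\le N\le\bar\rho V$.

Following Ginibre [16], we now insert two particles. Using $W\ge0$ and $\int(1-e^{-v})\le C$, we get $b_Nb_{N+1}\ge\langle J^2\rangle-C\langle J\rangle\ge b_N^2-Cb_N$. Thus $b_{N+1}\ge b_N-C$, and

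$$\mu_{N+1}-\mu_N\le C/V. \tag{9}$$

For a region $U$, let $Q_U$ be the number of particles in $U$ plus their mutual energy. Sum over the number $k$ of these particles, and drop their repulsion from the others. Since Eq. (8) gives $Z(N-k)/Z(N)\le C^k$, we find

$$\langle e^{Q_U}\rangle\le\sum_k\frac{(e|U|)^k}{k!}\,\frac{Z(N-k)}{Z(N)}\le e^{C|U|}. \tag{10}$$

In particular $\langle H\rangle\le CV$.

We also fix a partition of $M$ into *small cells*, each of diameter at most 1 and containing a disc of radius $1/4$. The Voronoi cells of a maximal set of points with mutual distances at least $1/2$ will do.

The loops are controlled by an exchange inequality. For integers $N_1<N_2$, $\Delta=N_2-N_1$ and $1\le m\le\Delta/2$,

$$F(N_1+m)+F(N_2-m)\le F(N_1)+F(N_2)+C\Big[\sqrt{mV/\Delta}+\ln V\Big]. \tag{11}$$

We prove it by swapping the polar caps of two configurations, much as the tails of lattice paths are swapped in combinatorics [17].

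Fix a pole. Let $B_j$ be the open geodesic disc of integer radius $j$ about it, and let $A_j=B_{j+1}\setminus B_j$, so that $|A_j|\le2\pi(j+1)$. Let $t$ be the least integer with $|B_t|\ge2mV/\Delta$, and put $\ell=t+\ln V$. Then $1\le t\le C\sqrt{mV/\Delta}$, so it suffices to prove Eq. (11) with error $C\ell$.

Draw independent canonical configurations $X$ and $Y$, with $N_1$ and $N_2$ particles. Let $D_j$ be the number of points of $Y$ in $B_j$ minus the number of points of $X$ there. By homogeneity $\langle D_t\rangle\ge2m$, while always $D_t\le N_2$. Hence $D_t\ge m$ with probability at least $1/N_2$. By Eq. (10) and Markov's inequality, there is a constant $\Lambda$ such that

$$Q_{A_j}(X),\;Q_{A_j}(Y)\le\Lambda(j+\ell)\qquad\text{for all }j\ge0, \tag{12}$$

except with probability $V^{-2}$. Both events therefore occur together with probability at least $1/(2N_2)$.

Suppose they do. As $D_0=0$, some $j<t$ has $D_j<m\le D_{j+1}$, and Eq. (12) gives $|D_j-m|\le2\Lambda\ell$. Discard the particles in $A_j$ and exchange the contents of $B_j$. The new configurations $X'$ and $Y'$ have $N_1+m+O(\ell)$ and $N_2-m+O(\ell)$ particles.

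The only new interactions join a ring $A_i$ of one original configuration to a ring $A_k$ of the other, where $i<j<k$. These rings are at least $q=k-i-1\ge1$ apart. Let $x_\alpha$ and $y_\beta$ be the occupation numbers of the small cells by the two groups of particles. Two particles in one cell have energy at least 1. Hence $\sum x_\alpha^2$ and $\sum y_\beta^2$ are at most twice the corresponding $Q$, and so at most $C(\ell+q)$.

The matrix $w_{\alpha\beta}=\max\{q,\mathrm{dist}(\alpha,\beta)\}^{-n}$ is symmetric, with row sums at most $Cq^{2-n}$. The two groups therefore interact with energy at most

$$\sum_{\alpha,\beta}w_{\alpha\beta}x_\alpha y_\beta\le\tfrac12\sum_{\alpha,\beta}w_{\alpha\beta}(x_\alpha^2+y_\beta^2)\le Cq^{2-n}(\ell+q).$$

At most $\min(q,t)$ pairs $(i,k)$ have a given $q$, and $\min(q,t)(\ell+q)\le2q\ell$. Since $\sum q^{3-n}$ converges,

$$H(X')+H(Y')\le H(X)+H(Y)+C\ell. \tag{13}$$

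There are at most $V^C$ choices for $j$ and for the numbers of points of $X$ and $Y$ in $B_j$, in $A_j$ and outside. Some fixed choice thus occurs, together with Eq. (13), with probability at least $V^{-C}$. Let $N_1'$ and $N_2'$ be the resulting sizes of $X'$ and $Y'$. Write this probability as an integral, insert Eq. (13), and integrate over all positions with the chosen occupation numbers. The discarded particles contribute at most $e^{2|A_j|}$, so

$$V^{-C}Z(N_1)Z(N_2)\le e^{C\ell+2|A_j|}\,Z(N_1')Z(N_2').$$

By Eq. (8), changing a particle number by $O(\ell)$ changes $F$ by $O(\ell)$. This proves Eq. (11).

To obtain Eq. (3), take a supporting line of $\hat F$ at $N$, with slope $\mu$. We have $\hat F\ge-V$ and $F(0)=0$, while Eq. (8) gives $F(2N)\le CV$. Evaluating the line at $0$ and $2N$ shows that $|\mu|\le C_0$, with $C_0$ independent of $M$.

As $F$ grows faster than linearly, $N$ lies between integers $N_1\le N_2$ at which the line touches $F$. Any such integer $k$ obeys $\mu\le\mu_k$, and $\mu_{k-1}\le\mu$ if $k\ge1$. Equation (8) then gives $cV\le k\le CV$, so Eq. (11) applies to $N_1$ and $N_2$.

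Let $G\ge0$ be $F$ minus the line. For an integer $N$ strictly between $N_1$ and $N_2$, take $m=\min(N-N_1,N_2-N)$. Equation (11) bounds $G(N_1+m)+G(N_2-m)$, and one of these two terms is $G(N)$. Since $m/\Delta\le2\lambda(1-\lambda)$, Eq. (3) follows. Interpolation covers real $N$, and in particular $F-\hat F\le C\sqrt V$ throughout the density interval.

To obtain Eq. (4), suppose that $\delta=\mu_{N_1}-\mu_{N_2}>0$. By Eq. (8), $\delta\le C$. Put $m=\lfloor c\delta V\rfloor$ with $c$ small. If $m=0$, then $\delta\le C/V$ and we are done. Otherwise Eq. (9) gives

$$[F(N_1)-F(N_1-m)]-[F(N_2+m)-F(N_2)]\ge m(\delta-Cm/V)\ge m\delta/2.$$

Equation (11), applied to the pair $N_1-m$ and $N_2+m$, bounds the left side from above. The result is

$$\delta^2V\le C\Big[\big(\delta V^2/(\Delta+\delta V)\big)^{1/2}+\ln V\Big].$$

So either $\delta^3(\Delta+\delta V)\le C$ or $\delta^2\le CV^{-1}\ln V$. Each alternative implies Eq. (4).

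We now turn to curvature. Let $p_M(\mu)=V^{-1}\ln\sum_Ne^{\mu N}Z(N)$, where $|\mu|\le C_0$. The term with $N=0$ equals 1, and those with $N>e^{\mu+2}V$ are at most $e^{-N}$. Thus $Vp_M$ exceeds the logarithm of the largest term by at most $C\ln V$. The Legendre transform of that logarithm is $\hat F$, so Eq. (3) gives

$$f_M(\rho)=\max_{|\mu|\le C_0}\,[\mu\rho-p_M(\mu)]+O(V^{-1/2}). \tag{14}$$

Put $\kappa=|K-K'|$. We shall show that, for a small constant $c_0$ and $C\le L\le c_0\min(V,V')^{1/2}$,

$$p_{M'}(\mu)\ge p_M(\mu)-C\big(L^{-1}+\kappa^2L^4\big). \tag{15}$$

Equation (5) then follows from Eq. (14) on taking $L=\min\{c_0\min(V,V')^{1/2},\kappa^{-2/5}\}$ and interchanging the surfaces.

To prove Eq. (15) we cover $M'$ with patches of the equilibrium state of $M$. Patchwork constructions are familiar from packings on the sphere [18], and averaging a tiling over rigid motions from the work of Graf and Schenker [19]. What matters here is that the strain of the patches cancels to first order, in any phase.

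Let $I(\cdot)$ denote relative entropy with respect to the Poisson process of unit density on the region concerned. The Gibbs variational principle states that, for any state $\nu'$ on $M'$,

$$V'p_{M'}\ge V'-I(\nu')+\mu\langle N\rangle'-\langle H\rangle', \tag{16}$$

with equality in equilibrium. Let $\nu$ be the grand canonical state on $M$. Let $\rho_0$, $u$ and $h$ be its particle number, energy and relative entropy per unit area, so that $p_M=1-h+\mu\rho_0-u$. Since $v\ge0$, we have $\rho_0\le e^\mu$, and the pair density is at most $e^{2\mu-v}$. Hence $u\le C$.

We first bound the entropy of a patch. For $U\subset M$, let $\nu_U$ be the restriction of $\nu$ to $U$, and let $U^+$ be the set of points within distance 1 of $U$. Then

$$I(\nu_U)\le h\,|U^+|. \tag{17}$$

This is a form of Shearer's inequality [20]. To see it, number the small cells. Let $I_i\ge0$ be the mean relative entropy of cell $i$ conditioned on all earlier cells, so that $\sum I_i=hV$. By convexity, conditioning on fewer cells can only lower $I_i$. The chain rule therefore bounds $I(\nu_U)$ by the sum of $I_i$ over the cells which meet $U$. Now move $U$ by a uniformly random rotation of the sphere or translation of the torus. This leaves $I(\nu_U)$ unchanged, and each cell is met with probability at most $|U^+|/V$. Averaging gives Eq. (17).

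Next we need a map between the surfaces. About a point of $M$ use Lambert's equal-area coordinates $(\tau,\phi)$, in which $\phi$ is the azimuth and $\pi\tau^2$ is the area of the geodesic disc through the point described. The metric is

$$ds^2=\gamma^{-1}d\tau^2+\gamma\,\tau^2d\phi^2,\qquad\gamma=1-K\tau^2/4. \tag{18}$$

Let $\Phi$ identify the points of $M$ and $M'$ which have the same coordinates, with $\tau\le4L$. It preserves area. For small $c_0$ these discs are geodesically convex, and $\Phi$ changes distances by at most a factor 2. Its principal stretches are $e^{\pm\epsilon}$, where $e^{2\epsilon}=\gamma/\gamma'$, so $|\epsilon|\le C\kappa L^2$.

In the Cartesian coordinates $(\tau\cos\phi,\tau\sin\phi)$ both metrics are smooth, with first derivatives $O(1/L)$. A geodesic of length $r$ in either metric thus departs from its tangent line by $O(r^2/L)$. If $y$ lies at distance $r\le L$ from $x$ in the unit direction $\mathbf e$, it follows that

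$$d'(\Phi x,\Phi y)=r\,|D\Phi(x)\mathbf e|\,\big(1+O(r/L)\big). \tag{19}$$

The mean of $|D\Phi\,\mathbf e|^{-n}$ over directions is a smooth even function of $\epsilon$, so

$$\frac1{2\pi}\int_0^{2\pi}\big(e^{2\epsilon}\cos^2\theta+e^{-2\epsilon}\sin^2\theta\big)^{-n/2}d\theta\le1+C\kappa^2L^4. \tag{20}$$

We can now define the trial state. Choose a maximal set of points on $M'$ with mutual distances at least $L$, and let $\Omega_\alpha$ be their Voronoi cells. There are at most $CV'/L^2$ of them. Each lies within distance $L$ of its centre and has a bounded number of geodesic sides. Hence the points within distance $s\ge1$ of the cell boundaries fill an area at most $CsV'/L$. Call the points within distance 2 of the boundaries the corridor.

Let $\Phi_\alpha$ be the map above, from a fixed point of $M$ to the centre of $\Omega_\alpha$. Let $U_\alpha$ be the preimage of the part of $\Omega_\alpha$ outside the corridor. Fill these parts independently with the images of $\nu_{U_\alpha}$, and leave the corridor empty. If $M$ is a torus, we also average Eq. (16) over the direction $\phi=0$ on $M$. In both geometries the pair density is then replaced by a function $g(r)\le Ce^{-v(r)}$ of distance alone.

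Each $\Phi_\alpha$ preserves area, and hence relative entropy. It also maps $U_\alpha^+$ into $\Omega_\alpha$. The relative entropy of the empty corridor equals its area. Equation (17) therefore gives

$$I(\nu')\le hV'+CV'/L,\qquad\langle N\rangle'=\rho_0V'+O(V'/L). \tag{21}$$

Different patches are independent and have bounded mean density. A particle at distance $s>2$ from the cell boundaries thus has mean energy at most $Cs^{2-n}$ with the other patches. Integrating over its position gives a total of at most $CV'/L$.

The mean energy within one patch is

$$\tfrac12\int_{U_\alpha}\!\int_{U_\alpha}g\big(d(x,y)\big)\,v\big(d'(\Phi_\alpha x,\Phi_\alpha y)\big)\,dx\,dy .$$

Pairs with $d>L$ contribute at most $CL^{2-n}|U_\alpha|$. For the others the integrand is nonnegative, so we may let $y$ range over the whole disc of radius $L$ about $x$. By Eq. (19) the potential is at most $v(r)\,[\,|D\Phi_\alpha\mathbf e|^{-n}+Cr/L\,]$. Integrate over directions using Eq. (20), and note that $\frac12\int_{d<L}gv\le u$ and $\int gv\,r^2dr\le C$. The energy of the patch is then at most $|U_\alpha|\,[u+C\kappa^2L^4+C/L]$. Altogether

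$$\langle H\rangle'\le V'\big[u+C(L^{-1}+\kappa^2L^4)\big]. \tag{22}$$

Inserting Eqs. (21) and (22) into Eq. (16) proves Eq. (15), and with it Eq. (5).

It remains to treat the pressure at fixed $N$. Let $a=1/\rho$, and let $\psi_N(a)=F/N$ on the sphere of area $Na$, so that $P_N=-\psi_N'$. Under a dilation $H$ scales as $V^{-n/2}$. Therefore

$$a^2\psi_N''=1+\frac{n(n+2)}4\frac{\langle H\rangle}N-\frac{n^2}4\frac{\langle H^2\rangle-\langle H\rangle^2}N\le C. \tag{23}$$

By Eqs. (3) and (5), $\psi_N$ converges to the convex function $\psi(a)=af(1/a)$, with error $O(N^{-2/5})$. The limit inherits the bound $\psi''\le C$. Being also convex, it is continuously differentiable, and $P=-\psi'$.

The difference $\chi=\psi_N-\psi$ obeys $\chi(a\pm\eta)\le\chi(a)\pm\eta\chi'(a)+C\eta^2$. Hence $|\chi'|\le CN^{-2/5}/\eta+C\eta$, and the choice $\eta=N^{-1/5}$ proves Eq. (7).

For Eq. (6) we compare spheres with each other. As $a$ ranges over an interval of length $w$, the curvature varies by at most $Cw/N$. Fix one of these spheres, $M$. By Eqs. (3) and (5), $\psi_N$ differs on this interval from the convex function $a\hat F(V/a)/V$, formed with that sphere, by at most

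$$E(w)=C\big[N^{-1/2}+(w/N)^{2/5}\big]. \tag{24}$$

This also bounds the Maxwell area of a loop of width $w$ in the $(a,P)$ plane.

Write $S(\mathcal I)$ for the mean slope of $\psi_N$ on an interval $\mathcal I$. If $\mathcal I\subset\mathcal I'$ share their left end, Eq. (24) gives $S(\mathcal I)\le S(\mathcal I')+4E(|\mathcal I'|)/|\mathcal I|$. If they share their right end, it gives $S(\mathcal I')\le S(\mathcal I)+4E(|\mathcal I'|)/|\mathcal I|$.

Take $a_1<a_2$ and $\eta=N^{-1/4}$. Enlarge $\mathcal I_1=[a_1-\eta,a_1]$ to $[a_1-\eta,a_2+\eta]$ by doubling its length repeatedly, the last step being at most a doubling. Do the same from the right with $\mathcal I_2=[a_2,a_2+\eta]$. Then

$$S(\mathcal I_1)-S(\mathcal I_2)\le C\sum_{j\ge0}\frac{E(2^{j+1}\eta)}{2^j\eta}\le C\big(N^{-1/2}\eta^{-1}+N^{-2/5}\eta^{-3/5}\big)\le C\eta .$$

By Eq. (23), $\psi_N'(a_1)\le S(\mathcal I_1)+C\eta$ and $S(\mathcal I_2)\le\psi_N'(a_2)+C\eta$. Hence $\psi_N'(a_1)-\psi_N'(a_2)\le C\eta$, which is Eq. (6).

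These bounds determine what becomes of a planar first order transition. Suppose that $P=P_*$ on a density interval, so that $f$ is linear there, with some slope $\mu_*$. Fix a density in its interior, and one subinterval on each side at a positive distance from it. By Eq. (5), the means of $P_N$ (with respect to $a$) and of $\mu_N$ over these subintervals are within $CN^{-2/5}$ of $P_*$ and $\mu_*$. Equations (6) and (4) then give, on the sphere,

$$P_N=P_*+O(N^{-1/4}),\qquad\mu_N=\mu_*+O(N^{-1/3}). \tag{25}$$

Conversely, Eq. (7) shows that a plateau in the limiting spherical isotherm is also a plateau on the plane.

Finally, truncating the forces at $r=3$, as in Ref. [8], replaces $v$ by $v_c=T^{-1}\max(r^{-12}-3^{-12},0)$. Equations (3)–(7) still hold, with $P_N=-\partial F/\partial V$ and constants that also depend on $T$. Only two steps used the exact power law. Both go through because $|v_c'|\le Cr^{-13}$ and $|v_c''|\le Cr^{-14}+C\delta(r-3)$.

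The first is Eq. (22). Put $s=|D\Phi\,\mathbf e|$. Equation (19) gives $v_c(d')\le v_c(rs)+Cr^{-11}/L$, and we expand $v_c(rs)$ about $s=1$. The linear term has angular mean $O(\epsilon^2)\,r|v_c'|$. The remainder, integrated against $g\le Ce^{-v_c}$, is also $O(\epsilon^2)$.

The second is Eq. (23), which becomes $a^2\psi_N''\le1+\langle\sum_{i<j}(r_{ij}^2v_c''-r_{ij}v_c')\rangle/4N$. This is bounded, because Eq. (8) bounds the canonical pair density by $Ce^{-v_c}$.

In summary, the loops which Ref. [8] did not see at three system sizes are bounded by a negative power of $N$, at every temperature and density. The spherical isotherm approaches the planar one at an explicit rate, in the melting region as elsewhere. Since both statements hold for either order of transition, the fading of loops is not evidence for continuous melting. If the planar coexistence reported in Ref. [10] survives the thermodynamic limit, large spheres must show it at the same densities and pressure.

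We have not determined the order of the transition or the growth of the correlation length. Our constants are not computed, so the bounds give no numerical information for $N\le272$. We also prove no lower bounds. Equation (3) and the exponent $1/3$ in Eq. (4) match the predictions of droplet theory, but the exponents $2/5$, $1/4$ and $1/5$ may not be optimal.

---

[1] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[2] B. I. Halperin and D. R. Nelson, Phys. Rev. Lett. **41**, 121 (1978).

[3] A. P. Young, Phys. Rev. B **19**, 1855 (1979).

[4] J. E. Mayer and W. W. Wood, J. Chem. Phys. **42**, 4268 (1965).

[5] K. Binder and M. H. Kalos, J. Stat. Phys. **22**, 363 (1980); P. Virnau, L. G. MacDowell, M. Müller and K. Binder, arXiv:cond-mat/0303642.

[6] M. Biskup, L. Chayes and R. Kotecký, Europhys. Lett. **60**, 21 (2002).

[7] J. O. Law, A. G. Wong, H. Kusumaatmaja and M. A. Miller, arXiv:1805.12020.

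[8] A. Pérez-Garrido and M. A. Moore, arXiv:cond-mat/9802167.

[9] E. P. Bernard and W. Krauth, Phys. Rev. Lett. **107**, 155704 (2011).

[10] S. C. Kapfer and W. Krauth, Phys. Rev. Lett. **114**, 035702 (2015).

[11] M. J. Bowick, D. R. Nelson and A. Travesset, Phys. Rev. B **62**, 8738 (2000).

[12] G. Tarjus, F. Sausset and P. Viot, arXiv:1005.2684.

[13] M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. **19**, 251 (1970).

[14] D. P. Hardin, T. Leblé, E. B. Saff and S. Serfaty, arXiv:1702.02894.

[15] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[16] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[17] I. Gessel and G. Viennot, Adv. Math. **58**, 300 (1985).

[18] B. L. van der Waerden, Math. Ann. **125**, 213 (1952).

[19] G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[20] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
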